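# A Proof by Substitution of Cox's Theorem on Smooth Toric Varieties

Claude

*Autonomous unpublished manuscript*

Let $u_0,\dots,u_n$ be generating sections of a line bundle $L$ on a scheme $Y$, and substitute $u_i$ for $x_i$ in homogeneous Laurent polynomials. In degree $0$ this defines a morphism $f:Y\to\mathbb P^n$, and in degree $1$ it defines an isomorphism $f^*\mathcal O(1)\simeq L$. Cox [4, Theorem 1.1] extended this description of morphisms from $\mathbb P^n$ to every smooth toric variety. We show that substitution proves his theorem too. A single formula, (2) below, gives the morphism, identifies the line bundles, and shows that both are unique. The proof needs no quotient construction, no étale descent and no separate treatment of torus factors.

Let $k$ be any field, and let $X$ be the smooth toric variety over $k$ of a fan $\Delta$ in a lattice $N$ with dual $M$. The letter $\rho$ runs over the set $\Delta(1)$ of rays, $n_\rho$ is the primitive vector of $\rho$, and $D_\rho$ is the corresponding divisor. All divisors will be of the form $D=\sum_\rho a_\rho D_\rho$. The character $\chi^m$ has divisor $\operatorname{div}(m)=\sum_\rho\langle m,n_\rho\rangle D_\rho$. For $\sigma\in\Delta$, we write $D\ge_\sigma0$ if $a_\rho\ge0$ for all $\rho\subset\sigma$.

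We use three textbook facts [6, §§1.2–1.4, 2.1, 3.3, 3.4].

* The charts $X_\sigma=\operatorname{Spec}k[\sigma^\vee\cap M]$ cover $X$, and $X_\sigma\cap X_\tau=X_{\sigma\cap\tau}$. For $m\in\sigma^\vee\cap M$, the locus $\chi^m\ne0$ in $X_\sigma$ is $X_{\sigma\cap m^\perp}$.
* Inside $k[M]$ we have
$$H^0(X_\sigma,\mathcal O_X(D))=\bigoplus_{D+\operatorname{div}(m)\,\ge_\sigma\,0}k\,\chi^m .\tag{1}$$
* Smoothness means that, for each $\sigma$, the $n_\rho$ with $\rho\subset\sigma$ form part of a basis of $N$.

By the last fact, given $D$ and $\sigma$ there is an $m$ such that $D+\operatorname{div}(m)$ has coefficient $0$ at every ray of $\sigma$. By (1), $\chi^m$ then freely generates $\mathcal O_X(D)$ on $X_\sigma$. We call it a *monomial generator*. In particular, $\mathcal O_X(D)$ is a line bundle, and multiplication identifies $\mathcal O_X(D)\otimes\mathcal O_X(E)$ with $\mathcal O_X(D+E)$.

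## §1. Collections and Substitution

Given line bundles $L_\rho$ on a $k$-scheme $Y$ and a divisor $D=\sum_\rho a_\rho D_\rho$, put $L^D=\bigotimes_\rho L_\rho^{\otimes a_\rho}$. We make the canonical identifications $L^D\otimes L^E=L^{D+E}$ and write tensor products of sections as products. Both definitions in this section are Cox's.

**Definition 1.1.** A *$\Delta$-collection* $(L_\rho,u_\rho,c_m)$ on $Y$ is a family of line bundles $L_\rho$ with global sections $u_\rho$, together with isomorphisms $c_m:L^{\operatorname{div}(m)}\to\mathcal O_Y$ for $m\in M$, subject to two conditions:

(i) $c_m\otimes c_{m'}=c_{m+m'}$ for all $m,m'$.

(ii) The map $\bigoplus_{\sigma\text{ maximal}}\bigotimes_{\rho\not\subset\sigma}L_\rho^{-1}\to\mathcal O_Y$ given by the sections $\prod_{\rho\not\subset\sigma}u_\rho$ is onto.

We record $c_m$ by the nowhere vanishing section $t_m=c_m^{-1}(1)$ of $L^{\operatorname{div}(m)}$. For each $\sigma\in\Delta$ we also introduce the open set
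$$Y_\sigma=\{y\in Y: u_\rho(y)\ne0\text{ for all }\rho\not\subset\sigma\}.$$
Clearly $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$. Condition (i) says that $t_mt_{m'}=t_{m+m'}$, which forces $t_0=1$. Condition (ii) says that the $Y_\sigma$ cover $Y$, because elements of a local ring generate the unit ideal exactly when one of them is a unit.

When $D\ge_\sigma0$, the product $u^D=\prod_\rho u_\rho^{a_\rho}$ is a section of $L^D$ on $Y_\sigma$, since only sections that vanish nowhere on $Y_\sigma$ receive negative exponents.

On $X$ itself, let $\iota_\rho$ be the rational function $1$ viewed as a section of $\mathcal O_X(D_\rho)$. Let $c_{\chi^m}:\mathcal O_X(\operatorname{div}(m))\to\mathcal O_X$ be multiplication by $\chi^m$. The role of $t_m$ is then played by $\theta_m=\chi^{-m}$, viewed as a section of $\mathcal O_X(\operatorname{div}(m))$. Write $\xi=(\mathcal O_X(D_\rho),\iota_\rho,c_{\chi^m})$.

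**Lemma 1.1.** *The locus where $\iota_\rho\neq0$ for all $\rho\not\subset\sigma$ is $X_\sigma$. Consequently $\xi$ is a $\Delta$-collection on $X$.*

**Proof.** The first assertion is standard, and we check it on a chart $X_\tau$. Let $\chi^{-m}$ be a monomial generator there of $\mathcal O_X(\sum_{\rho\not\subset\sigma}D_\rho)$. The section $\prod_{\rho\not\subset\sigma}\iota_\rho$ is $\chi^m$ times this generator. For $\rho\subset\tau$, the number $\langle m,n_\rho\rangle$ is $0$ if $\rho\subset\sigma$ and $1$ otherwise. So the locus $\chi^m\ne0$ is $X_{\tau\cap m^\perp}=X_{\tau\cap\sigma}=X_\tau\cap X_\sigma$, as required. Now (ii) holds because the $X_\sigma$ cover $X$, and (i) is clear. $\square$

**Definition 1.2.** An *equivalence* $\gamma:(L_\rho,u_\rho,c_m)\to(L'_\rho,u'_\rho,c'_m)$ is a family of isomorphisms $\gamma_\rho:L_\rho\to L'_\rho$ with $\gamma_\rho(u_\rho)=u'_\rho$ and $c'_m\circ\gamma^{\operatorname{div}(m)}=c_m$. Here $\gamma^D:L^D\to L'^D$ denotes the induced isomorphism.

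The last condition says that $\gamma^{\operatorname{div}(m)}(t_m)=t'_m$. We let $C_\Delta(Y)$ be the set of equivalence classes of $\Delta$-collections on $Y$. Pull-back makes $C_\Delta$ a contravariant functor.

**Example 1.1.** For $\mathbb P^n$, the standard basis $m_1,\dots,m_n$ of $M$ satisfies $\operatorname{div}(m_i)=D_i-D_0$. On the set $u_0\ne0$, a collection therefore provides $n$ affine coordinates $u_iu_0^{-1}/t_{m_i}$. For a torus there are no rays, the $t_m$ are units, and $\chi^m\mapsto1/t_m$ defines a map to the torus. In both cases $\chi^m$ is replaced by $u^{\operatorname{div}(m)}/t_m$.

We now prove Cox's theorem, together with the uniqueness of the equivalence.

**Theorem 1.1.** *For every $\Delta$-collection $(L_\rho,u_\rho,c_m)$ on a $k$-scheme $Y$, there is exactly one pair consisting of a $k$-morphism $f:Y\to X$ and an equivalence $\gamma:f^*\xi\to(L_\rho,u_\rho,c_m)$. In particular, $f\mapsto f^*\xi$ is a bijection $\operatorname{Hom}_k(Y,X)\to C_\Delta(Y)$, so $X$ represents $C_\Delta$.*

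**Proof.** Each basis element in (1) can be written in terms of $\xi$, namely as
$$\chi^m=\iota^{D+\operatorname{div}(m)}/\theta_m .$$
Indeed, as rational functions, the numerator is $1$ and the denominator is $\chi^{-m}$. Substituting $u$ for $\iota$ and $t$ for $\theta$, we define for all $\sigma$ and $D$ a $k$-linear map
$$\phi_D:H^0(X_\sigma,\mathcal O_X(D))\longrightarrow H^0(Y_\sigma,L^D),\qquad \phi_D(\chi^m)=u^{D+\operatorname{div}(m)}/t_m .\tag{2}$$
The formula does not involve $\sigma$, so these maps commute with restriction from a cone to its faces. Since exponents add and $t_mt_{m'}=t_{m+m'}$, they satisfy
$$\phi_0(1)=1,\qquad \phi_{D+E}(ss')=\phi_D(s)\,\phi_E(s').\tag{3}$$

*The morphism.* By (3), $\phi_0$ is a $k$-algebra homomorphism, so it defines a morphism $Y_\sigma\to X_\sigma$. On $Y_\sigma\cap Y_\tau=Y_{\sigma\cap\tau}$, the morphisms for $\sigma$ and $\tau$ both restrict to the one for $\sigma\cap\tau$. They therefore define $f:Y\to X$, with $f^*=\phi_0$ on each chart.

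*The equivalence.* Let $\chi^m$ be a monomial generator of $\mathcal O_X(D)$ on $X_\sigma$. Then $\phi_D(\chi^m)$ involves no $u_\rho$ with $\rho\subset\sigma$, so it generates $L^D$ on $Y_\sigma$. Sending $f^*\chi^m$ to $\phi_D(\chi^m)$ thus gives an isomorphism $\gamma_D:f^*\mathcal O_X(D)\to L^D$ over $Y_\sigma$. Every section on $X_\sigma$ is a function times $\chi^m$, so (3) yields
$$\gamma_D(f^*s)=\phi_D(s)\qquad\text{for all }s\in H^0(X_\sigma,\mathcal O_X(D)).\tag{4}$$
This property determines $\gamma_D$. As $\phi_D$ commutes with restriction to faces, the isomorphisms agree on overlaps and define $\gamma_D$ on all of $Y$.

Put $\gamma_\rho=\gamma_{D_\rho}$. By (3) and (4) we have $\gamma_{D+E}=\gamma_D\otimes\gamma_E$, and hence $\gamma_D=\gamma^D$. Finally, (2) and (4) give
$$\gamma_\rho(f^*\iota_\rho)=\phi_{D_\rho}(\chi^0)=u_\rho,\qquad \gamma^{\operatorname{div}(m)}(f^*\theta_m)=\phi_{\operatorname{div}(m)}(\chi^{-m})=1/t_{-m}=t_m .$$
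So $\gamma$ is an equivalence.

*Uniqueness.* Let $(g,\delta)$ be any pair as in the theorem. Since $\delta_\rho$ takes $g^*\iota_\rho$ to $u_\rho$, Lemma 1.1 gives $g^{-1}(X_\sigma)=Y_\sigma$. Pull back the identity $\chi^m=\iota^{D+\operatorname{div}(m)}/\theta_m$ by $g$ and apply $\delta$. We get
$$\delta^D(g^*\chi^m)=u^{D+\operatorname{div}(m)}/t_m=\phi_D(\chi^m)\qquad\text{on }Y_\sigma .$$
For $D=0$ this says that $g^*=\phi_0$ on each chart, so $g=f$. For $D=D_\rho$ it says that $\delta_\rho$ satisfies (4), so $\delta=\gamma$. $\square$

**Remark 1.1.** The field $k$ may be replaced by any commutative ring, such as $\mathbb Z$. One takes (1) as the definition of $\mathcal O_X(D)$. This gives a line bundle because a monomial generator for $\sigma$ is also one for each face of $\sigma$. The proofs above then apply unchanged.

**Remark 1.2.** When the rays span $N_{\mathbb R}$, the arXiv version of [4] first arranges, Zariski locally, that $L_\rho=\mathcal O_Y$ and $t_m=1$. That step assumes that $\operatorname{Pic}(X)$ is torsion free, which can fail. For the fan whose maximal cones are the rays through $(1,0)$ and $(1,2)$, we have $\operatorname{Pic}(X)=\mathbb Z/2$. On $Y=\operatorname{Spec}k(z)$, take $L_\rho=\mathcal O_Y$, $u_\rho=1$ and $t_{(a,b)}=z^b$. Making $t_{(0,1)}=1$ would require a square root of $z$. Our proof has no such step, and (2) directly gives $f^*\chi^{(a,b)}=z^{-b}$.

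## §2. Recovering the Quotient

The presentation of $X$ as a quotient [5], [1, §3] is an input to the proof in [4]. Since we have not used it, we can obtain it as an application.

Let $\mathcal U\subset\operatorname{Spec}k[x_\rho]$ be the union over $\sigma\in\Delta$ of the open sets $\prod_{\rho\not\subset\sigma}x_\rho\ne0$. By Theorem 1.1, the collection $(\mathcal O_{\mathcal U},x_\rho,1)$ determines a morphism $\pi:\mathcal U\to X$. Let $T=\operatorname{Spec}k[M]$, and define $h:\mathbb G_m^{\Delta(1)}\to T$ by $\chi^m(h(\lambda))=\lambda^{\operatorname{div}(m)}$. The group scheme $G=\ker h$ acts on $\mathcal U$ by scaling the coordinates.

**Theorem 2.1.** *Over each chart $X_\sigma$, the morphism $\pi$ is $G$-equivariantly isomorphic to a base change of $h$. If the rays span $N_{\mathbb R}$, then $\pi$ is a $G$-torsor in the flat topology.*

**Proof.** Choose generators $e_\rho$ of the $\mathcal O_X(D_\rho)$ on $X_\sigma$, and write $\iota_\rho=v_\rho e_\rho$ and $e^{\operatorname{div}(m)}=b_m\theta_m$. The units $b_m$ are multiplicative in $m$, so they define $b:X_\sigma\to T$.

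Fix $f:Y\to X_\sigma$. An equivalence from $f^*\xi$ to a collection of the form $(\mathcal O_Y,w_\rho,1)$ amounts to a family of units $\lambda_\rho$, the images of the $f^*e_\rho$, such that
$$w_\rho=\lambda_\rho f^*v_\rho\qquad\text{and}\qquad h(\lambda)=b\circ f.$$
By Theorem 1.1, such an equivalence exists exactly when $w:Y\to\mathcal U$ lifts $f$, and it is then unique. The lifts of $f$ therefore correspond bijectively to the solutions of $h(\lambda)=b\circ f$, naturally in $Y$ and compatibly with $G$. This shows that $\pi^{-1}(X_\sigma)\simeq X_\sigma\times_T\mathbb G_m^{\Delta(1)}$.

If the rays span, then $\operatorname{div}:M\to\mathbb Z^{\Delta(1)}$ is injective, so $k[\mathbb Z^{\Delta(1)}]$ is a nonzero free $k[M]$-module. The homomorphism $h$ is then faithfully flat, and hence a torsor under its kernel. $\square$

## §3. Concluding Remarks

Cox's proof starts from the quotient presentation. It builds local maps to $\mathcal U$, checks independence of choices, verifies one of the two inverse identities by étale descent, and then treats torus factors by a second argument. Bourqui's exposition [3] also presents the theorem as an application of homogeneous coordinates. The theorems of Perroni [9] and of Geraschenko and Satriano [7, Theorem 7.7] describe maps to quotient stacks, and they give Cox's theorem once $X$ is identified with such a stack. Kajiwara [8] and A'Campo-Neuen, Hausen and Schröer [1, §5] treat singular toric varieties, again with homogeneous coordinates. These last four papers cover more than is proved here.

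A route that avoids the quotient is outlined in [4, Remark 1.2]. There one puts collections into a normal form to represent a subfunctor for each maximal cone, shows that $C_\Delta$ is a sheaf, and applies Grothendieck's representability criterion. To reach Theorem 1.1, one must then identify the resulting scheme and its universal collection with $X$ and $\xi$. The proof in §1 needs none of these steps. The only things it glues are maps, and they agree on overlaps because they are given by the same formula.

The ingredients of (2) are not new. Building a map to $X$ from semigroup homomorphisms on the $\sigma^\vee\cap M$ goes back to Ash, Mumford, Rapoport and Tai [2, Chapter I, §2]. The closest precedent I know for our construction of $f$ is Sankaran [10, Theorem 2.1], a version that I recall being credited to Oda. It glues maps $Y_\sigma\to X_\sigma$ when $Y$ is a normal variety whose image meets the torus. For the collection $(\mathcal O_{\mathcal U},x_\rho,1)$, formula (2) is the homogenization $\chi^m\mapsto x^{D+\operatorname{div}(m)}$ of [5, §1], which also appears in [1, §3]. What this note adds is the observation that the formula makes sense for an arbitrary collection once it is divided by $t_m$, and that using it for all $D$ at once proves the whole theorem.
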